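\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem A}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\alph{enumi})}
\newcommand\PP{\mathbb P}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\Bs{Bs}

\title{Pliability of sextic double solids with a compound $A_n$ singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sextic double solids which are Mori fibre spaces and have a $cA_n$ point with $n\ge4$ fall into seven families. Paemurru proved that their general members are not birationally rigid. We prove that the general member is birationally solid in exactly five of the families. In these five it is birational to precisely $\lceil n/2\rceil$ Mori fibre spaces, for which we give equations. In particular, it is irrational.
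\end{abstract}

\section{Introduction}

All varieties are defined over $\mathbb C$. When a Fano 3-fold fails to be birationally rigid, the next problem is to list the Mori fibre spaces birational to it. Their number, up to square equivalence, is its \emph{pliability} \cite{CM04}. If none of them has a base of positive dimension, the 3-fold is \emph{birationally solid} \cite{AO18}, and hence irrational. Corti and Mella \cite{CM04} found singular quartics of pliability two, and Okada \cite{Oka17} found Fano 3-folds of pliability three.

A sextic double solid is a double cover of $\mathbb P^3$ branched in a sextic. Birational rigidity is known for smooth ones \cite{Isk80}, and for factorial ones with ordinary double points \cite{CP10}, with $cA_1$ points \cite{KOPP24}, or with $cA_1$ and ordinary $cA_2$ points \cite{KOP25}. Paemurru \cite{Pae24} showed that an isolated $cA_n$ point has $n\le8$. For $n\ge4$ the $\mathbb Q$-factorial examples lie in seven families, labelled 4, 5, 6, 7.1, 7.2, 7.3 and 8, where $n$ is the integer part of the label. By constructing one Sarkisov link in each family, he proved that the general member has pliability at least two. This gives no upper bound and does not decide rationality. Our result is the following.

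\begin{main}
Let $X$ be a general $\mathbb Q$-factorial member of one of these seven families.
\begin{enumerate}
\item In families 4, 5, 6, 7.1 and 7.2, every Mori fibre space birational to $X$ is isomorphic to exactly one of $Z_0=X$ and the Fano 3-folds $Z_j$ in Table~\ref{tab:models}. Thus $X$ is birationally solid, is irrational, and has pliability $\lceil n/2\rceil$.
\item In families 7.3 and 8, $X$ is not birationally solid.
\end{enumerate}
\end{main}

\begin{table}[h]
\centering\small
\caption{The models other than $X$, with their degrees $(-K)^3$\label{tab:models}}
\begin{tabular}{clclclc}
\toprule
family & $Z_1$ & & $Z_2$ & & $Z_3$ &\\
\midrule
4 & $Z_{5,6}\subset\PP(1^3,2,3,4)$ & $5/4$\\
5 & $Z_6\subset\PP(1^3,2^2)$ & $3/2$ & $Z_6\subset\PP(1^4,3)$ & $2$\\
6 & $Z_{4,5}\subset\PP(1^3,2^2,3)$ & $5/3$ & $Z_5\subset\PP(1^4,2)$ & $5/2$\\
7.1 & Pfaffian in $\PP(1^3,2^2,3,4)$ & $7/4$ & $Z_4\subset\PP^4$ & $4$ & $Z_{3,4}\subset\PP(1^4,2^2)$ & $3$\\
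7.2 & Pfaffian in $\PP(1^3,2^2,3^2)$ & $11/6$ & $Z_{3,4}\subset\PP(1^4,2^2)$ & $3$ & $Z_{2,4}\subset\PP(1^5,2)$ & $4$\\
\bottomrule
\end{tabular}
\end{table}

Here `general' refers to a dense Zariski open set of parameters. Analytically very general members are $\mathbb Q$-factorial by \cite[Theorem~A]{Pae24}. The last model in each row is the one constructed in \cite{Pae24}, and for family 4 the link goes back to \cite{Oka14}. The other six models do not appear in \cite{Pae24}. Part (b) follows quickly from Paemurru's links. We do not determine the pliability in families 7.3 and 8.

Let us outline the proof of (a). Projection from the singular point is an elliptic fibration over $\PP^2$ with fibres of type $I_{n-1}$ over a line. Each of the $n-1$ divisors over this line is the boundary of a Fano compactification of one fixed affine 3-fold. The Galois involution reflects this cycle of divisors and has $\lceil n/2\rceil$ orbits. To see that the list is complete we use the Noether--Fano method. Vertical centres are treated on all the models at once, through Dynkin diagrams on elliptic K3 surfaces. For the rest we adapt the elliptic involutions of \cite{Isk80,CPR00}, the test classes of \cite{CPR00} and the surface method of \cite{Cor00,CM04}.

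\subsection*{Organization of the paper}
Section~\ref{sec:pre} collects the general tools. Section~\ref{sec:models} constructs the models, and Section~\ref{sec:inv} the involutions. Section~\ref{sec:curves} excludes curves as maximal centres. Section~\ref{sec:points} excludes points and finishes the proof.

\section{Preliminaries}\label{sec:pre}

In this section $Z$ is a $\mathbb Q$-factorial terminal Fano 3-fold whose class group is generated by $A=-K_Z$. Degrees of curves are taken with respect to $A$.

\subsection{Maximal divisors}

A \textbf{form of degree $\lambda$} is a non-zero rational section $\Phi$ of $\omega_Z^{-\lambda}$. This notion is birational, so $\Phi$ has an integer order $\nu_E(\Phi)$ along each prime divisor $E$ over $Z$. If $a(E)$ is the discrepancy, then
\[
\nu_E(\Phi)=\ord_E(\operatorname{div}_Z\Phi)-\lambda\,a(E).
\]
For a set $\cF$ of forms, $\cD(\cF)$ denotes the set of all $E$ such that $\nu_E\ge0$ on $\cF$. We write $\Div Z$ for the set of prime divisors on $Z$, and $E_\Gamma$ for the divisor obtained by blowing up the generic point of a curve $\Gamma$.

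Let $\cH\subset|\lambda A|$ be a mobile linear system with general member $\Phi$, and put $D=\frac1\lambda\cH$. A divisor $E$ is \textbf{maximal} if $\nu_E(\Phi)>0$. A curve $\Gamma$ is maximal if $E_\Gamma$ is, that is, if $\mult_\Gamma D>1$. In that case $\deg\Gamma<A^3$.

\begin{theorem}[\cite{Cor95}]\label{NF}
Let $Y\to S$ be a Mori fibre space. Fix a very ample complete linear system on $Y$ whose class is a multiple of $-K_Y$ plus the pullback of an ample class. Let $\cH$ be its transform under a birational map $Z\dashrightarrow Y$ which is not an isomorphism. Then some divisorial contraction to $Z$ has a maximal exceptional divisor.
\end{theorem}

\begin{theorem}\label{local}
Suppose that a smooth point $p\in Z$ is the centre of a maximal divisor.
\begin{enumerate}
\item If $p$ is an isolated common zero of sections of degrees at most $\kappa$, then $\kappa A^3>4$.
\item Let $S\ni p$ be a surface, smooth at $p$. Suppose that $D|_S=mC+m'C'+L$ near $p$, with $C,C'$ smooth and transversal, $m,m'\in[0,1]$ and $L$ mobile. Then $(L^2)_p>4(1-m)(1-m')$. If $m'=0$, then $(L\cdot C)_p>1$.
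\item Let $C\ni p$ be a curve, smooth at $p$, with $\mult_CD\le1$. Then the initial form of $\Phi$ along $C$ vanishes at $p$ to order greater than $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the standard consequence of the $4\lambda^2$-inequality \cite[Section~5]{CPR00}. Part (b) is inversion of adjunction together with \cite[Theorem~3.1]{Cor00}. For (c), let $W$ be the blowup of $C$ and let $f\subset E_C$ be the fibre over $p$. If the order is at most $\lambda$, then $f$ has coefficient at most $1$ in $D_W|_{E_C}$. Also $D_W\cdot f\le1$. By inversion of adjunction, used twice, $(W,E_C+D_W)$ is log canonical near $f$. Hence $(W,D_W)$ is canonical at all centres in $f$, and $(Z,D)$ is canonical at $p$.
\end{proof}

\subsection{Divisorial contractions}

A point $x_1x_2+g(x_3,x_4)=0$ of type $cA$ is \textbf{ordinary} if the lowest degree part of $g$ is squarefree. We say that it has type $cA_2^*$ if $g=0$ consists of three smooth, pairwise simply tangent branches. ODP stands for ordinary double point.

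\begin{theorem}\label{contr}
Let $E$ be the exceptional divisor of a divisorial contraction to a point $p$.
\begin{enumerate}
\item If $p$ is a quotient singularity, then $a(E)<1$. If a maximal curve passes through $p$, then $E$ is maximal \textup{\cite{Kaw96}}.
\item If $p$ is an ordinary $cA$ point, then $a(E)=1$. If $p$ has type $cA_2^*$ and $a(E)>1$, then $a(E)=2$, and $E$ is given by the weights $(3,3,2,1)$ or $(1,5,2,1)$ on $x_1x_2+x_3^3+\dots$ \textup{\cite{Cor00,Kwk03,Yam18,Pae24b}}.
\item If $p$ has type $cAx/2$, or is the $cA/r$ point $x_1x_2+x_3^r+x_4^2=0$ with $r\in\{2,3\}$, then $a(E)\le1$ \textup{\cite{Kwk05}}.
\item Let $p$ have type $cD_4$ and let $a(E)>1$. There are coordinates of orders $(w_1,w_2,w_3,1)$ along $E$, with all $w_i\ge2$, in which the equation has quadratic part $x_1^2$. Let $g_3$ be its cubic part modulo $x_1$. Then one of the following holds \textup{\cite{Kwk05,Yam18}}:
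\begin{itemize}
\item $a(E)=2$;
\item $a(E)=3$, $E^3=\frac14$, the weights are $(3,4,2,1)$, and $g_3$ has weight $6$ and contains $x_2x_4^2$;
\item $g_3$ has weight greater than $w_2+w_3+1$, so it is an unstable cubic.
\end{itemize}
\end{enumerate}
\end{theorem}

In the $cA/r$ case of (c), Kawakita's weights are $\frac1r(r_1,r_2,a,r)$ with $a(E)=a/r$, and $ar\le r_1+r_2\le2r$ because the axial weight is $2$. The last case of (d) collects the series with $(w_2,w_3)=(r,a(E))$ and $r>a(E)$, where the hypersurface equation has weight $2r+1$, and the series with $(w_2,w_3)=(\frac{r-1}2,4)$ and $r\ge11$, where it has weight $r$.

\subsection{Two lemmas on surfaces}

\begin{lemma}\label{poles}
Let $\Xi$ be a negative semidefinite configuration of curves on a smooth projective surface. Let $\Gamma\not\subset\Xi$ be a curve meeting every connected component of $\Xi$ that is not negative definite. Then no non-zero rational function with poles only in $\Xi$ vanishes on $\Gamma$.
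\end{lemma}

\begin{proof}
The polar divisor $\Pi\ne0$ of such a function is nef. So $\Pi^2=0$, and the support of $\Pi$ is a union of connected components that are not definite. Thus $\Pi\cdot\Gamma>0$. But the zero divisor contains $\Gamma$, so $\Pi\cdot\Gamma\le\Pi^2$.
\end{proof}

\begin{lemma}\label{test}
Let $\Gamma\subset Z$ be a smooth rational curve along which $\kappa A$ is Cartier. Suppose that the sections of $\kappa A$ vanishing on $\Gamma$ generate its ideal along $\Gamma$ and have no other common curve. Let $S$ be the zero locus of a general such section, and let $\sum d_p\,p$ be the different of $(S,\Gamma)$.
\begin{enumerate}
\item If $\Gamma$ is maximal, then $\sum d_p>(\kappa+1)\deg\Gamma+2-\kappa A^3$.
\item At a Gorenstein point, $d_p$ is at most the order $\rho$ on $\Gamma$ of the Jacobian ideal of $Z$. In particular $d_p=0$ at smooth points.
\item We have $d_p\le1$ at an ODP or an ordinary $cA_2$ point, and $d_p\le3$ at an ordinary $cA_3$ point or a $cA_2^*$ point.
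\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the normal surface $S$, the class $A-m\Gamma$ is nef for some $m>1$, so $(A-\Gamma)^2>0$. Adjunction gives $\Gamma^2=-2-(\kappa-1)\deg\Gamma+\sum d_p$.

(b) By global generation, $S$ is smooth at the points of $\Gamma$ where $Z$ is smooth. At a singular point, let $\Gamma$ be the $\tau$-axis and write $Z$ as $\tau^\rho x_1+F=0$, with $F\in(x_1,x_2,x_3)^2$. Use the equation of $S$ to eliminate $x_3$, and write $\operatorname{div}x_2=\Gamma+\Gamma_1$ on $S$. A generator of $\omega_S(\Gamma+\Gamma_1)$ has residue $d\tau/\tau^\rho$ on $\Gamma$. Therefore $d_p=\rho-(\Gamma\cdot\Gamma_1)_p$.

(c) If $x_1$ does not divide the quadratic part of $F$, then $\operatorname{div}x_1=2\Gamma$ near $p$, and so $d_p=\rho/2$. For $Z\colon xy=g(z,\tau)$ this applies when $\rho\ge2$ and $\rho=\ord_\Gamma\partial g/\partial z$. An ordinary $cA_k$ point has $\rho\le k$. If $k=\rho=2$, then $\ord_\Gamma g\ge4$, so $\Gamma$ is tangent to a branch of $g$ and $\ord_\Gamma\partial g/\partial z=2$. Thus $d_p=1$. At a $cA_2^*$ point with $\rho\ge4$, we similarly get $\ord_\Gamma g\ge8$ and $\ord_\Gamma\partial g/\partial z=4$, so $d_p=2$.
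\end{proof}

\section{Constructing the birational models}\label{sec:models}

Until the proof of Theorem~A(b), $X$ is a general $\mathbb Q$-factorial member of family 4, 5, 6, 7.1 or 7.2. It is smooth outside its $cA_n$ point $P$ \cite[Theorem~A]{Pae24}, and $-K_X$ generates its class group \cite[Remark~4.2]{KOPP24}.

\subsection{Equations}

\begin{notation}\label{nota}
Completing the square in the equations of \cite[Section~3]{Pae24}, we write $X\subset\PP(1^4,3)$, with variables $x,y,z,t,\alpha$ and $P=P_x$, as
\[
\alpha\alpha'=G,\qquad \alpha'=Q-\alpha,\qquad Q=x\xi+b,\qquad \xi=tx+a,
\]
where $G$ is linear in $x$. Put $u=\xi/t$ and $\gamma=\alpha/t$, so that $Q=tu^2-au+b$. The families are:
\[
\begin{array}{clll}
\toprule
 & G & \Lambda\bmod t & \Lambda'\bmod t\\
\midrule
4 & cx+d & c & c^2-abc+a^2d\\
5 & c\xi+d & d & ac+d\\
6 & c\xi+td & bc+ad & c\\
7.i & teg+t^2(cu+d) & r^2e^2+qe(s^2+b_2r^2)+q^2r(cs+dr) & e\\
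\bottomrule
\end{array}
\]
Here $a,b,c,d\in\mathbb C[y,z,t]$ are general of the degrees forced by homogeneity, except that $a=qr$ and $b=qs+tb_2$ in family $7.i$. There $b_2$ is a general quadric, $q,r,s,e\in\mathbb C[y,z]$ are general of degrees $i-1$, $3-i$, $4-i$, $i+1$ (with $q=1$ if $i=1$), and
\[
g=ru-s,\qquad h=u^2+b_2,\qquad k=q\gamma+e,\qquad R=\gamma h-\gamma^2-cu-d.
\]
Then $Q=th-qg$, and the equation becomes $gk=tR$.

Let $U=X\setminus\{t=0\}$. Let $M$ be the net $\langle y,z,t\rangle$, let $\pi$ be the map to $\PP^2$ that it defines, and let $\ell\subset\PP^2$ be the line $t=0$. We regard $\Lambda$ and $\Lambda'$ as binary forms on $\ell$.
\end{notation}

By the splitting lemma, $X$ is given near $P$ by
\begin{equation}\label{atP}
\beta\beta'=\pm\Lambda(y,z)+(\text{higher order terms in }y,z),
\end{equation}
where $\beta,\beta'$ agree with $\alpha,\alpha'$ modulo terms of order $4$. Each row of the table arises from the previous one by imposing $\Lambda=0$. In the last row, $q=\gcd(a,b)$ on $\ell$, and $x$ has been translated so that $a\in\mathbb C[y,z]$. Over a point of $\ell$ with $a\ne0$, the fibre of $\pi$ is reducible exactly when $\Lambda'=0$. By generality, $a\Lambda\Lambda'$ has simple roots on $\ell$. The fibres of $\pi|_U$ are reduced plane curves. Only finitely many are reducible, namely those on which $G$ vanishes identically, and these have two components, $\alpha=0$ and $\alpha'=0$.

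Give $(\beta',\beta,y,z)$ the weights $(j+1,n-j,1,1)$ for $0\le j\le n-1$. This defines $n$ divisors of discrepancy $1$ over $P$, which we call
\[
S_0,\ \Theta_1,\ \dots,\ \Theta_{n-2},\ S_1
\]
in this order. Put $\Theta_0=\{t=0\}\subset X$, and read the index of $\Theta_j$ modulo $n-1$. We have $\nu_{\Theta_j}(t)=1$. The divisors $S_0,S_1$ are the two points at infinity of the generic fibre of $\pi$, and $S_1$ is the pole of $\alpha$. The Galois involution swaps $S_0$ with $S_1$, and $\Theta_j$ with $\Theta_{-j}$.

\begin{lemma}\label{crepant}
The pair $(X,M)$ is canonical, and $\cD(M)=\Div U\cup\{S_0,S_1\}\cup\{\Theta_j\}_j$. For the pencil in $M$ defined by a point $o\in\PP^2\setminus\ell$, the set $\cD$ consists of $\cD(M)$ and the divisors $E_\Gamma$, where $\Gamma$ is a component of the fibre over $o$.
\end{lemma}

\begin{proof}
We may take the pencil to be $\langle y,z\rangle$. It generates $-K_W$ on its graph $W\subset X\times\PP^1$. So $\cD(y,z)$ is the set of divisors of discrepancy at most $0$ over $W$. The base curve is reduced and planar, so over $X\setminus P$ the graph has isolated $cA$ singularities. By \eqref{atP}, it has $cA$ singularities along $P\times\PP^1$, of transversal type $A_n$. Hence $W$ is canonical with exactly $n$ crepant exceptional divisors, and these are the ones above. Finally, $\nu_{E_\Gamma}(t)=-1$.
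\end{proof}

\subsection{The models}

\begin{construction}\label{cons}
Put $Z_0=X$. For $n\ge5$, let $X'$ be the sextic double solid $\alpha\alpha'=G$ in the variables $y,z,t,u,\alpha$. Define the following varieties. Their coordinates are $y,z,t$ and those listed, with degrees as subscripts.
\[
\begin{array}{llll}
4 & Z_1 & \xi_2,\alpha_3,\delta_4 & t\delta=\alpha\xi-c,\quad(\xi-a)\delta=\alpha^2-b\alpha+d\\
5 & Z_1 & \xi_2,\gamma_2 & \gamma(\xi^2-a\xi+tb-t^2\gamma)=c\xi+d\\
 & Z_2 & u_1,\alpha_3 & \text{the variety }X'\\
6 & Z_1 & \xi_2,\gamma_2,\delta_3 & t\delta=\gamma(\xi-a)-c,\quad\xi\delta=t\gamma^2-b\gamma+d\\
 & Z_2 & u_1,\gamma_2 & \gamma(Q-t\gamma)=cu+d\\
7.i & Z_1 & \xi_2,\gamma_2,\delta_3,\eps_{5-i} & t\delta=\gamma\xi-rk,\quad\xi\delta'=tv-sk,\quad t\eps=s\gamma+r\delta',\\
 & & & \xi\eps=s\delta+rv,\quad k\eps=\gamma v-\delta\delta'\\
 & Z_2 & u_1,\gamma_2,\eta_i & t\eta=k,\quad g\eta=R\\
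 & Z_3 & u_1,\gamma_2,\zeta_{3-i} & t\zeta=g,\quad k\zeta=R
\end{array}
\]
Here $\delta'=\delta-c$ and $v=\gamma^2-b_2\gamma+d$. The five equations of $Z_1$ are the Pfaffians obtained by unprojecting $t=\xi=k=0$ from the first two. In family 7.1, put $F=eh+e^2+cu+d$ and $k'=h+2e-k-\zeta$. Then
\begin{equation}\label{71}
Z_2\colon\ \eta(Q+2te-t^2\eta)=F,\qquad Z_3\colon\ kk'=F,\ \ t(k+k')=Q+2te.
\end{equation}
In family 7.2, $Z_3$ is a double cover of the smooth quadric $t\zeta=g$.
\end{construction}

In each case the open set $t\ne0$ is $U$. Composing this identification with the Galois involution gives a model which we call $Z_{-j}$.

\begin{proposition}\label{models}
Each $Z_j$ is a terminal Fano 3-fold, and its class group is generated by $A=\mathcal O(1)=-K_{Z_j}$. Its divisor $t=0$ is $\Theta_j$. Its singular points lie in $\Bs M$ and are listed in Table~\ref{tab:sing}. The fibres of $\Theta_j\setminus\Bs M\to\ell$ are generically reduced, except for the fibre $q=0$ on $Z_0$ in family 7.2.
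\end{proposition}

\begin{table}[h]
\centering\small
\caption{Here $\frac1r$ means $\frac1r(1,1,r-1)$, and unstarred $cA_k$ points are ordinary\label{tab:sing}}
\begin{tabular}{llll}
\toprule
 & & curves in $\Bs M$ & singular points\\
\midrule
4 & $Z_1$ & none & $P_\xi$: $\frac12$;\ \ $P_\delta$: $\frac14$\\
5 & $Z_1$ & none & $P_\xi$: $\frac12$;\ \ $P_\gamma$: $cAx/2$\\
 & $Z_2$ & none & $P_u$: $cA_5$\\
6 & $Z_1$ & $\xi=0$ & $P_\xi,P_\gamma$: $\frac12$;\ \ $P_\delta$: $\frac13$;\ \ $\delta^2=\gamma^3\neq0$: ODP\\
 & $Z_2$ & $\PP(1,2)$ & $P_\gamma$: $\frac12$;\ \ $P_u$: $cA_3$;\ \ $\gamma=u^2$: ODP\\
7.1 & $Z_1$ & $\xi=0$, $\gamma\eps=\gamma^3-\delta^2$ & $P_\xi$ and $\delta=0\ne\gamma$: $\frac12$;\ \ $P_\eps$: $\frac14$;\ \ $\delta^2=\gamma^3\ne0$: ODP\\
 & $Z_2$ & a line & $P_u$: ODP;\ \ $P_\eta$: $cD_4$\\
 & $Z_3$ & $kk'=0$ & $P_k,P_{k'}$: $\frac12$;\ \ $P_u$ and $k+k'=u^2$: three ODPs\\
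7.2 & $Z_1$ & $\xi=0$, $\delta^2=\gamma^3$ & $P_\xi$: $\frac12$;\ \ $P_\eps$: $cA/3$\\
 & $Z_2$ & $\gamma(\gamma-u^2)=0$ & $P_u$: $cA_2$;\ \ $P_\eta$: $cA/2$\\
 & $Z_3$ & $\gamma(\gamma-u^2)=0$ & $P_\zeta$: $cA_2^*$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The universal family is smooth along $\{t=0\}\setminus\Bs M$, as one sees by differentiating in the coefficients of $c,d,e,s$. For the Pfaffians, use the three equations containing $r$ where $r\ne0$. Where $r=0$, use the three containing $s$, and differentiate in $e,\gamma,\delta$. So $Z_j$ is smooth outside $\Bs M$.

Along $\Bs M$ we eliminate the variables that occur linearly. This gives the quotient points and the ODPs directly. At $P_u$, when it is singular, it gives $x_1x_2=\Lambda'+\cdots$. The remaining local equations are
\begin{equation}\label{germs}
\begin{array}{lll}
5 & P_\gamma & t^2-\xi^2+a\xi-tb+c\xi+d=0,\\
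7.1 & P_\eta & t^2-t(h+2e)+g+F=0,\\
7.2 & P_\eps & q\gamma+e+\delta\delta'-\gamma v=0,\\
7.2 & P_\eta & g+\gamma^2-\gamma h+cu+d=0,\\
7.2 & P_\zeta & \gamma\gamma'=e+cu+d,\quad\text{where } t=g,\ q=h-\gamma-\gamma'.
\end{array}
\end{equation}
In family 7.2 we use $q,r$ as coordinates in place of $y,z$. The non-Gorenstein points in \eqref{germs} are those of Theorem~\ref{contr}(c). For the weights $(3,3,2,1)$ on $\gamma,\gamma',r,u$, the last equation has leading part $\gamma\gamma'=e(u^2,r)$, so it has type $cA_2^*$. Hence $Z_j$ is terminal. Adjunction, with the Buchsbaum--Eisenbud resolution for the Pfaffians, gives $-K_{Z_j}=\mathcal O(1)$.

Setting $t=0$ and fixing $(y:z)$ in the equations gives the assertion on fibres, and shows that the generic fibre over $\ell$ is irreducible. So $t=0$ is a prime divisor. It generates the class group, since $\operatorname{Cl}U=0$. As $U$ has only constant units, the identifications of $\mathcal O(1)$ with $-K$ on the different models agree up to scalars. By Lemma~\ref{crepant}, the divisor $t=0$ is one of the $\Theta_{j'}$. Along it, for $j\ge1$, $x$ has a pole and $\alpha$ is regular. The order of $Q$ is $-1$, $0$ or positive for $j=1$, $2$ or $3$ respectively, and $\alpha$ vanishes if $n\geq5$. Comparing with the weights that define the $\Theta_{j'}$ gives $j'=j$.
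\end{proof}

For $n=7$, the same weights give the following orders.
\begin{equation}\label{orders}
\begin{array}{c|rrrrrrrr}
\nu & S_0&\Theta_1&\Theta_2&\Theta_3&\Theta_4&\Theta_5&S_1&\Theta_0\\\hline
u & -1&-1&0&0&0&-1&-1&-1\\
\gamma & \ge0&\ge0&\ge0&\ge0&-1&-2&-2&-1\\
\zeta & -1&-2&-1&\ge0&-1&-2&-1&-2\\
\eta & \ge0&-1&\ge0&-1&-2&-3&-2&-2
\end{array}
\end{equation}

\subsection{The second double solid and generality conditions}

Let $n=7$. In $\PP^3$ with variables $y,z,t,u$, the curve $\Sigma=\{t=g=0\}$ is a cubic with a node at $P_u$ if $i=1$, and a smooth conic through $P_u$ if $i=2$. We call the eight points of $\Sigma\setminus P_u$ where $\Lambda=0$ \textbf{special}. The variety $X'$ is singular exactly along $\Sigma$. Its local equations have quadratic parts of rank at least two, so it is canonical. Near a point of $\Sigma\setminus P_u$ with $q\ne0$, put $\beta=\alpha+te/q$ and $\beta'=\alpha'+te/q$. Then $X'$ is given by
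\begin{equation}\label{sigma}
\beta\beta'=t^2\psi,\qquad \psi=cu+d+eh/q+e^2/q^2.
\end{equation}
Here $t$ and $\beta+\beta'$ generate the ideal of $\Sigma$, and $\psi|_\Sigma=\Lambda/(qr)^2$. For $n=6$ we put $\Sigma=\emptyset$. In that case $X'\setminus P_u$ is singular only at seven ODPs $\alpha\alpha'=t(cu+d)$.

Call a line in $\PP^3$ \textbf{admissible} if it is not contained in $t=0$ and misses the point $y=z=t=0$.

\begin{lemma}\label{general}
For general $X$ the following hold.
\begin{enumerate}
\item The branch surfaces of $X$ and $X'$ contain no admissible line.
\item In family 7.1, no flex of $\Sigma$ is special. A plane section of the quartic $Z_2$ which misses $P_\eta$ and contains a smooth conic through $P_u$ is reduced.
\item Let $n\ge6$, and let an admissible line meet $t=0$ at $O$. The preimage in $X'$ of a general plane through the line has $A_1$ points over $\Sigma\setminus O$, has an $A_l$ point over $O$ with $0\le l\le3$, and is smooth elsewhere. If $l=3$ and the preimage of the line splits, then both components meet the middle exceptional curve.
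\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lines form a 4-dimensional family, and each admissible line imposes at least five conditions on $d$.

(b) The first claim follows by varying $d$. A plane through $P_u$ that misses $P_\eta$ cuts out a curve $u^2F_2+uF_3+F_4=0$. The binary forms $F_3,F_4$ vary freely with $c,d$, while $F_2$ stays fixed. If $F_2\ne0$, a non-reduced section as in the statement is a double conic. This imposes at least six conditions, and the planes form a 4-dimensional family. The planes with $F_2=0$ form a 1-dimensional family, and for these a multiple component imposes at least two conditions.

(c) By (a) and Bertini's theorem, only a singular point $O$ needs attention. It gives $l=1$ unless $n=7$ and $O$ is special. In that case the plane is $\psi=c_1t+c_2(\beta+\beta')+c_3t^2+\cdots$, where $c_2$ is general and $c_1$ is affine linear in $c_2$. If $c_1\ne0$, then $l=2$. If $c_1$ vanishes identically, then $c_3$ is affine linear in $c_2$, and \eqref{sigma} has leading part $(\beta-c_2t^2)(\beta'-c_2t^2)=(c_2^2+c_3)t^4$. So $l=3$, and $\beta,\beta'$ both have order at least $2$ over the line.
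\end{proof}

\section{Elliptic fibrations and birational involutions}\label{sec:inv}

\subsection{Pencils of K3 surfaces}

For $o\in\PP^2$, let $T_o$ be the minimal resolution of the surface in $X$ lying over a general line through $o$. It is an elliptic K3 surface. The complement $\Xi_o$ of $U$ in $T_o$ consists of the sections $S_0,S_1$ and the fibre over $\ell$. By \eqref{atP}, the curves over $P$ form a chain with ends $S_0,S_1$. This chain has $n$ curves, or $n+1$ if $o\in\ell$ is a root of $\Lambda$. The other components of the fibre come from $\Theta_0$. Kodaira's classification gives the following types.
\begin{itemize}
\item If $o$ is not a root of $a\Lambda\Lambda'$ on $\ell$, the type is $I_{n-1}$. The components $C_j$ correspond to the $\Theta_j$. The section $S_0$ meets $C_1$, and $S_1$ meets $C_{-1}$.
\item At a root of $\Lambda$ or $\Lambda'$, the type is $I_n$. In the first case the chain is longer, and in the second $C_0$ splits.
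\item At a root of $a$, the fibre has three components if $n=4$. If $n\ge5$, then $\Theta_0$ contributes two lines meeting only at $P$, and the type is $I^*_{n-5}$. The exception is $q=0$ in family 7.2, where it contributes a double line and the type is $IV^*$.
\end{itemize}
Deleting a vertex from each of these diagrams, we find:
\begin{itemize}
\item[$(*)$] \emph{If $C$ is a fibre component in $\Xi_o$, then $\Xi_o-C$ is negative semidefinite, unless $n=7$, $o$ is a root of $\Lambda$, and $C$ is one of the two middle curves of the chain.}
\end{itemize}
Indeed, in all other cases the connected components have type $A$, $D$, $E$, $\tilde D_6$, $\tilde D_7$ or $\tilde E_7$.

For $n=7$ and $O\in\Sigma$, let $N_O$ be the net of planes through $O$. If $O$ is special, the weights $(1,2,1,1)$ and $(2,1,1,1)$ on $\beta,\beta',t,\psi$ define two divisors over $X'$, which we also call \textbf{special}.

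\begin{lemma}\label{vertical}
Let $\Phi$ be a form regular on $U$, and let $E\notin\cD(M)$ satisfy $\nu_E(\Phi)>0$. Assume one of the following:
\begin{enumerate}
\item for some linear form $l(y,z)$, we have $\nu_E(t)=\nu_E(l)=0$ and $t/l$ is non-constant on $E$;
\item $n=7$, and $E\in\cD(N_O)$ for some $O\in\Sigma\setminus P_u$ with $q(O)\ne0$.
\end{enumerate}
Then $n=7$ and $E$ is special. Moreover, for a special point $O$, the set $\cD(N_O)$ consists of $\Div U$, its two special divisors, and some of the $\Theta_j$.
\end{lemma}

\begin{proof}
(a) Let $o=\{t=l=0\}$. On a resolution, $E$ meets a general member of the pencil $\langle t,l\rangle$ in a curve along which the holomorphic 2-form does not vanish. This gives a curve $C\subset T_o$, which determines $E$. It lies in the fibre over $o$, because $E\notin\cD(M)$. The function $\Phi/l^\lambda$ vanishes on $C$ and has poles only in $\Xi_o-C$. By Lemma~\ref{poles}, $C$ is one of the two exceptions in $(*)$.

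The two special divisors over $o$ also satisfy condition (a). Their curves form an $A_2$ configuration and are swapped by the Galois involution. That involution reverses the chain, so these are the two middle curves.

(b) Let $E$ be any element of $\cD(N_O)$. If it is not centred at $O$, it has discrepancy $0$ over $X'$, so it lies in $\Div U$ or is some $\Theta_j$. Suppose it is centred at $O$. Put $\psi'=\psi$ if $O$ is special, and otherwise let $\psi'$ be the linear form in $y,z$ vanishing at $O$. By \eqref{sigma}, the pair $(X',\{t\psi'=0\})$ is analytically toric. So the discrepancy over $X'$ satisfies
\[
a(E)+1\ge\ord_Et+\ord_E\psi'\ge2\max(a(E),1).
\]
Equality holds throughout. Thus $E$ is monomial, with $\ord_Et=\ord_E\psi'=a(E)=1$. If $O$ is special, then $E$ is special, which also proves the last assertion. Otherwise $E$ satisfies (a).
\end{proof}

\subsection{Untwisting}

A mobile system $\cH\subset|\lambda A|$ on $Z=Z_j$ is \textbf{minimal} if no birational map from $Z$ to any $Z_{j'}$ takes it to a system of smaller degree. From now on $\cH$ is minimal. By the Galois symmetry we may assume that $0\le j\le(n-1)/2$. Our aim is to show that no divisorial contraction to $Z$ has a maximal exceptional divisor.

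\begin{lemma}\label{untwist}
Let $\cF$ be three forms defining a genus one fibration, all of whose horizontal divisors lie in $\cD(\cF)$. Suppose that
\[
\cD(\cF)=\Div U\sqcup\{E,E'\}\sqcup\{\Theta_l\}_{l\in I},\qquad j\in I,
\]
where $E$ is horizontal and $E'$ is a section. Suppose also that $I=\{j\}$ or $t\in\cF$. Let $\iota$ be the fibrewise inversion with origin $E'$. If $\iota(E)\ne E$, then $E$ is not maximal.
\end{lemma}

\begin{proof}
A form $f\in\cF$ has no poles on the generic fibre, and hence no zeros. So $\iota^*f/f$ comes from the base, and therefore equals $\pm1$. Thus $\iota$ permutes $\cD(\cF)\setminus\{E'\}$. If $I=\{j\}$, put $j'=j$. Otherwise $\iota$ permutes the $\Theta_l$, which are the elements with $\nu(t)>0$, and we define $j'$ by $\Theta_{j'}=\iota(\Theta_j)$. In both cases
\[
\iota(E)\in\Div Z_{j'}\subset\iota(\Div Z_j\cup\{E\}).
\]
If $E$ is maximal, then the transformed forms are sections of $\lambda A$ on $Z_{j'}$, all vanishing along $\iota(E)$. Removing this fixed component lowers the degree, which is impossible.
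\end{proof}

Distinct torsion sections of an elliptic K3 surface are disjoint. So $\iota(E)\ne E$ holds whenever $E,E'$ give two intersecting sections on such a surface in the fibration.

\begin{proposition}\label{first}
None of the following is maximal:
\begin{enumerate}
\item a divisor in $\cD(M)$, and in particular a divisor centred in $\Bs M$ with $a(E)\le1$;
\item a special divisor, if $j\ge2$;
\item a curve in $\Bs M$ or in a fibre of $\pi$;
\item on $Z_3$ in family 7.2, a curve lying over a line of the quadric.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\Theta_l$ is maximal, then $\cH$ has smaller degree on $Z_l$. For $S_0$ and $S_1$, apply Lemma~\ref{untwist} to $M$. The class $S_0-S_1$ is not torsion: otherwise $U$ would have a non-constant unit, as all but finitely many fibres of $\pi|_U$ are integral. If $E$ is centred in $\Bs M$ and $a(E)\le1$, then $\nu_E$ takes integer values greater than $-1$ on $M$, so $E\in\cD(M)$.

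(b) Apply Lemmas~\ref{vertical} and~\ref{untwist} to $N_O$. The two special divisors give intersecting sections on a general member of $N_O$.

(c) Curves in $\Bs M$ are covered by (a). Let $\Gamma$ lie in the fibre over $o\in\PP^2$.

Suppose that $o\in\ell$. If the fibre is generically reduced, then $E_\Gamma$ satisfies Lemma~\ref{vertical}(a). So does the double line $t=q=\alpha=0$, because its conormal relation is $t(rx-s)+qr^2=0$. Thus a maximal $E_\Gamma$ is special, and $j\le1$ by (b). For $j=0$, its curve on $T_o$ is not in the chain. For $j=1$, the fibre of $\Theta_1\setminus\Bs M$ over a root of $\Lambda$ consists of $C_1$ and a line $\xi=0$ meeting it. Neither is a middle curve, a contradiction.

Suppose that $o\notin\ell$. Adding multiples of $t$ to $y,z$ and translating $x$ preserves the shape of the equations and the orders \eqref{orders}, so we may take $o=\{y=z=0\}$. If $\Gamma$ is maximal, then $\Phi/y^\lambda$ vanishes on $\Gamma\subset T_o$. Its poles lie in $\Xi_o-C_j$ and in the other component $\Gamma'$ of the fibre, if there is one. This configuration is negative semidefinite, contradicting Lemma~\ref{poles}, except when $n=7$, the fibre is reducible, and one of the following holds.

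\emph{Case $j=3$.} The form $\zeta$ has $\nu=0$ on $E_\Gamma$ and $E_{\Gamma'}$. By \eqref{orders}, the polar divisor of $\zeta/y^{3-i}$ on $T_o$ is
\[
S_0+S_1+C_2+C_4+2(C_5+C_0+C_1).
\]
This is a fibre of type $I_2^*$ of an elliptic fibration, for which $\Gamma$ and $\Gamma'$ are intersecting sections. Lemma~\ref{crepant} gives $\cD(y,z,\zeta)=\Div Z_3\cup\{E_\Gamma,E_{\Gamma'}\}$, and Lemma~\ref{untwist} applies.

\emph{Case $j=2$, with $\Gamma$ meeting $S_0$.} Then $\Gamma=\{y=z=\gamma=0\}$. So $\eta$ has $\nu=0$ on $E_\Gamma$ and $\nu=-1$ on $E_{\Gamma'}$. The polar divisor of $\eta/y^i$ is
\[
3C_5+2(C_4+C_0+S_1)+C_3+C_1+\Gamma',
\]
a fibre of type $IV^*$ with section $S_0$. We have $\cD(y,z,\eta)=\Div Z_2\cup\{E_\Gamma,S_0\}$. The inversion swaps $\Gamma'$ and $C_3$, and $\Gamma$ meets only the first of these. So it moves $\Gamma$, and Lemma~\ref{untwist} applies.

(d) By (c), we may assume that the line projects onto an admissible line in $\PP^3$. It then misses $P_\zeta$ and is not in the branch locus. If its preimage $\Gamma$ is irreducible, consider the preimage of a general line meeting it. This has degree $2$ and meets $\Gamma$ twice, so $\mult_\Gamma D\le1$. If the preimage is $\Gamma+\Gamma'$, it is a reduced curve with planar singularities, so its blowup is terminal. The net of hyperplanes through the line therefore has $\cD=\Div Z_3\cup\{E_\Gamma,E_{\Gamma'}\}$. These two divisors give intersecting sections, and Lemma~\ref{untwist} applies.
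\end{proof}

\section{Excluding curves}\label{sec:curves}

\begin{proposition}\label{curves}
No curve on $Z$ is maximal.
\end{proposition}

Suppose that $m=\mult_\Gamma D>1$. By Proposition~\ref{first} and Theorem~\ref{contr}(a), $\pi(\Gamma)$ is a curve and $\Gamma$ contains no quotient singularity. Its degree, which is less than $A^3$, is the sum of $\deg\pi_*\Gamma$ and the orders of $M$ along the branches of $\Gamma$ at $\Bs M$.

\subsection{Curves of degree one}\label{deg1}

If $\deg\Gamma=1$, then $\Gamma$ misses $\Bs M$ and maps isomorphically to a line. Each coordinate is a polynomial in $y,z,t$ on $\Gamma$. So Lemma~\ref{test} applies with $\kappa$ the largest weight, and gives $\kappa(A^3-1)>3$. By Table~\ref{tab:models}, this is false for $Z_0$, for $Z_1$, and for $Z_2$ in families 5, 6 and 7.1. In particular, the proposition holds on the sextic double solids.

\subsection{The models $Z_1$}

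We have $1<\deg\Gamma<2$. So $\Gamma$ maps birationally to a line, and meets $\Bs M$ only at $P_\gamma$ in family 5 or at $P_\eps$ in family 7.2. On a branch through this point, $M$ has order $\omega<1$, and $\xi$ has order greater than $\omega$. Indeed, $\xi$ is an invariant local coordinate at $P_\gamma$, and $\xi=s\delta+rv$ at $P_\eps$. Viewed as a rational section of $\mathcal O(2)$ on the line, $\xi$ thus has integer order greater than $-\omega$. Hence $\xi=\theta$ on $\Gamma$, for a quadric $\theta(y,z,t)$.

\emph{Suppose that $\Gamma\subset\Theta_1$.} On $\Theta_1$ we have, in families 5 and 7.2 respectively,
\[
\gamma=\frac{c\xi+d}{\xi(\xi-a)};\qquad\qquad \gamma=\frac{re}{\xi-a},\quad\delta'=\frac{-se}{\xi-a},\quad\eps=\frac{s\delta+rv}{\xi}.
\]
In particular $\theta\ne0,a$. Both $\Lambda$ and $\Lambda'$ have at least three roots. Choose a root $o$ of $\Lambda$ with $\theta(o)\ne0$, and a root $o'$ of $\Lambda'$ with $\theta(o')\ne a(o')$. Let $C\subset\Theta_1$ be the curve $\xi=\theta'$, where $\theta'$ is general subject to $\theta'(o)=0$ and $\theta'(o')=a(o')$. The coordinates on $C$ have poles only at the other zero of $\theta'$ and the other zero of $\theta'-a$. So $\deg C$ is $1+\frac12+\frac12$ or $1+\frac13+\frac23$. The curves $C$ sweep out $\Theta_1$ and meet $\Gamma$ at two moving points. This gives $2=D\cdot C\ge2m$, a contradiction.

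\emph{Suppose that $\Gamma\not\subset\Theta_1$.} The branch at $\Bs M$ lies over the point $o=\pi(\Gamma)\cap\ell$. There $\gamma$ has a pole of order at most $2\omega<2$, so $\alpha=t\gamma$ is regular. If $\theta(\theta-a)$ did not vanish at $o$, then
\[
\gamma(\xi^2-a\xi+tb)=\alpha^2+G
\]
would make $\gamma$ regular at $o$, and then all the other coordinates too. This is impossible. Therefore $x$ or $u$ is linear on $\Gamma$, and $\Gamma$ lies over an admissible line in $X$ or $X'$.

By Lemma~\ref{general}(a), the preimage of this line is $\Gamma+\Gamma'$ with $\Gamma'\ne\Gamma$. Put $m'=\mult_{\Gamma'}D$. On a fibre of $\pi|_U$, a coordinate of $Z_1$ has a pole of order at most half its degree at $S_0$, and at most its degree at $S_1$. Counting the zeros of $\Phi$ on a general fibre that meets $\Gamma$ gives $m+m'\le\frac32$. So $m'<\frac12$.

Suppose that $t^{\lambda'-\lambda}\Phi$ is regular on the double solid in question, squaring $\Phi$ if necessary. Restrict it to the preimage of a general plane through the line, and intersect with $\Gamma'$. Since $(\Gamma+\Gamma')\cdot\Gamma'=1$, we obtain, whenever $\Gamma\cdot\Gamma'\ge1$,
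\begin{equation}\label{conj}
\lambda'/\lambda\ \ge\ (m-m')\,\Gamma\cdot\Gamma'+m'\ >\ \tfrac12(\Gamma\cdot\Gamma'+1).
\end{equation}
On $X$, and on $X'$ in family 5, we have $\Gamma\cdot\Gamma'=3$. We can take $\lambda'=2\lambda$, because $t\gamma$, $t\delta$ and $t^2\eps$ are regular. This contradicts \eqref{conj}.

On $X'$ in family 7.2, Lemma~\ref{general}(c) gives $\Gamma'^2\le-1$, so $\Gamma\cdot\Gamma'\ge2$. It is enough to show that $\lambda'=\frac32\lambda$ is allowed. The components of $t=0$ on $X'$ are $\Theta_2$ and $\Theta_4$. We use \eqref{orders} and $\delta=\gamma u-r\eta$. Along $\Theta_2$ only $\eps$ has a pole, which is simple, so $\nu_{\Theta_2}(\Phi)\ge-\lambda/3$. Along $\Theta_4$, the forms $\gamma,\delta,\eps$ have orders $-1,-2,-3$. So $\Theta_4$ has centre $P_\eps$ and discrepancy $1$, and the local coordinates $q,r,\gamma,\delta$ have order $1$ along it. On the index one cover, $\operatorname{div}\Phi$ has multiplicity at least $m\lambda$ at the origin, and the tangent cone of the cover is an integral quadric. Hence $\Phi$ has order greater than $\lambda/2$ there, and $\nu_{\Theta_4}(\Phi)>-\lambda/2$, as required.

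\subsection{Curves over lines in $\PP^3$}

It remains to treat $n\ge6$ and $j\ge2$. Let $\varphi\colon Z\dashrightarrow\PP^3$ be given by $y,z,t,u$. Here we assume that $\varphi(\Gamma)$ is a line. It misses $P_u$, since $\pi(\Gamma)$ is a curve.

\emph{Suppose that the line is admissible.} Let $S$ be the minimal resolution of the surface in Lemma~\ref{general}(c), and let $l=0$ define the line in the plane. The curves of $S$ over $t=0$ are two lines, coming from $\Theta_{\pm2}$, and the exceptional chains joining them. For $n=7$, the curves over $\Sigma\setminus O$ come from $\Theta_3$. The function $\Phi/l^\lambda$ vanishes on $\Gamma$ and is regular along the curves that come from $\Theta_j$. Its poles lie on the other curves over $t=0$, and on the conjugate $\Gamma'$ if the preimage of the line splits. The curve $\Gamma'$ meets the locus $t=0$ once, over $O$.

If $j=2$, the remaining line and the chains form a tree. In families 6 and 7.2 it is a chain of at most five curves, which stays negative definite when $\Gamma'$ is added. In family 7.1 it has three legs, two of them of length one. By Lemma~\ref{general}(c), adding $\Gamma'$ gives a negative definite diagram or one of $\tilde D_4,\tilde D_5,\tilde D_6$, and in these three cases $\Gamma$ meets $\Gamma'$.

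If $j=3$, the polar curves over $t=0$ are the two lines and the chain over $O$. They form chains with at most five curves in total, so with $\Gamma'$ they are negative definite. The only exception is $O\in\Sigma$ in family 7.2. But then $\zeta=g/t$ is linear on the line, and Proposition~\ref{first}(d) applies. In all other cases Lemma~\ref{poles} gives a contradiction.

\emph{Suppose that the line lies in $t=0$.} Then $j=2$, and $\varphi$ maps $\Theta_2$ birationally to this plane. In family 6 we get $\deg\Gamma=1$, which was excluded in Section~\ref{deg1}. In family $7.i$, choose $6-i$ special points off the line. Consider the cubics
\[
uq\,r'(y,z)=s'(y,z)
\]
through them, where $r'$ and $s'$ have degrees $3-i$ and $3$. They contain a pencil through $qg=0$. Its general member $C$ is irreducible. For $i=1$ this is clear. For $i=2$, a reducible cubic of this kind other than $qg=0$ consists of a line joining $P_u$ to a chosen point and the conic through the other three that is tangent to $q=0$ at $P_u$. There are finitely many of these.

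By B\'ezout's theorem, $q$ and $g$ vanish on $C$ only at $P_u$ and the chosen points, and $g$ does so to the least possible orders. It follows that $\gamma=-e/q$ and $\eta=R/g$ are regular on the normalization of $C$. Thus $C$ has degree $3$ on $Z$. It meets $\Gamma$ at three moving points, so $3\ge3m$, a contradiction.

\subsection{The remaining curves}

Now $\varphi(\Gamma)$ is not a line.

\emph{Models of degree $\frac52$ and $3$.} The curve $\Gamma$ maps birationally to a conic, so it contains at most one Gorenstein singular point. If $\deg\Gamma=2$, it is cut out by forms of degree $2$. Lemma~\ref{test}(a) gives $\sum d_p>8-2A^3$, contrary to part (c) of that lemma and Table~\ref{tab:sing}.

Otherwise $Z=Z_2$ in family 7.2, $\deg\Gamma=\frac52$ and $P_\eta\in\Gamma$. The quadrics in $y,z,t,u$, together with $\eta$, span a 6-dimensional space of sections on $\Gamma$. So $|2A|$ embeds $\Gamma$ as a rational normal quintic, and Lemma~\ref{test} with $\kappa=4$ gives $\sum d_p>\frac52$. At $P_\eta$, the equation of $S$ eliminates the invariant coordinate $\gamma$. So $S$ has an $A_1$ point on the index one cover, and $d_{P_\eta}=\frac12+\frac14$. As $d_{P_u}\le1$, this is a contradiction.

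\emph{The double quadric.} The curve $\Gamma$ maps isomorphically to a conic missing $P_\zeta$ or to a twisted cubic. Lemma~\ref{test} with $\kappa=2$ gives $\sum d_p>0$ or $\sum d_p>3$ respectively. Both are impossible.

\emph{The quartic.} A twisted cubic would have $\sum d_p>3$. By \eqref{germs}, a smooth curve through $P_\eta$ has its tangent direction on $\Sigma$. If this is a smooth point of $\Sigma$, then $\rho=2$, so $\sum d_p\le3$. If it is the node, then one of the partial derivatives $2t-u^2+\cdots$ and $-2tu+\cdots$ has order at most $3$. In that case $P_u\notin\Gamma$, as a twisted cubic has no trisecants. Again $\sum d_p\le3$.

So $\Gamma$ is a conic or a cubic in a plane missing $P_\eta$. Lemma~\ref{test} with $\kappa=2$ excludes conics missing $P_u$. In the other cases the plane section is reduced, by Lemma~\ref{general}(b). A general hyperplane section containing it is smooth, except possibly for an $A_1$ or $A_2$ point at $P_u$. On its minimal resolution, the residual curve and the exceptional curves form a forest of at most four $(-2)$-curves. Let $l=0$ define the plane. Lemma~\ref{poles}, applied to $\Phi/l^\lambda$, gives a contradiction. This proves Proposition~\ref{curves}.\qed

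\section{Excluding points}\label{sec:points}

\subsection{Smooth points}

\begin{proposition}\label{smooth}
No smooth point $p\in Z$ is the centre of a maximal divisor.
\end{proposition}

\begin{proof}
Project $Z$ to its coordinates of degree at most $\kappa$. We take $\kappa=3$ for $Z_1$ in family 4, $\kappa=2$ for the other $Z_1$, and $\kappa=1$ otherwise. Then $\kappa A^3\le4$, so by Theorem~\ref{local}(a) the point $p$ lies on a curve $C$ contracted by this projection. The sextic double solids, the quartic and the double quadric have no such curves. On the other models, the equations show that $C$ is one of the curves below. Put $m=\mult_CD$. By Proposition~\ref{curves}, $m\le1$.

\emph{(1) Lines in $\Theta_1\subset Z_1$.} These are the lines $\xi=a$ over the roots of $\Lambda'$ for $n=4$, and the lines $\xi=0$ over the roots of $\Lambda$ for $n\ge6$. Over such a root $o$, the fibre of $\Theta_1\setminus\Bs M$ consists of $C$ and $C'=C_1$, meeting transversally. As the root is simple, $\Theta_1$ is smooth at $p$. Hence so is a general member of the pencil defined by $o$, and near $p$ we may identify it with $T_o$.

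Put $m'=\mult_{C'}D$. The mobile part of $D$ on $T_o$ is $L\equiv(1-m)C+(1-m')C'+\Delta$, with $\Delta$ supported on $\Xi_o-C-C'$. This configuration has type $A_1+D_{n-1}$, where $D_3=A_3$. Let $\hat C,\hat C'$ be the projections of $C,C'$ orthogonal to it. Then $\hat C\cdot\hat C'=\frac32$, and $\hat C^2,\hat C'^2\le0$ by $(*)$. Therefore $L^2\le3(1-m)(1-m')$, which contradicts Theorem~\ref{local}(b).

\emph{(2) The seven curves of degree $\frac12$ over the roots of $\Lambda$ on $Z_2$ in family 6, and the curves of degree $1$ over the non-special points of $\Sigma\setminus P_u$ on $Z_3$ in family 7.1.} Let $S$ be a general member of $|A|$ containing $C$. Along $C$ it is smooth, apart from $A_1$ points at the quotient singularities. So $C^2$ is $-\frac32$ or $-1$ respectively. Then $L^2=(A-mC)^2$ is $(1-m)(5+3m)/2$ or $(1-m)(3+m)$. Both are at most $4(1-m)$, which contradicts Theorem~\ref{local}(b).

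\emph{(3) Curves over the special points on $Z_3$ in family 7.1.} By symmetry, $C=\PP(1,2)$ lies in $k'=0$, with coordinates $w,k$. Modulo the square of its ideal, \eqref{71} reads $kt=w^2z_0$ and $kk'=w^3z_1$, where $t,z_0,z_1$ are independent linear forms. The conormal bundle thus has the basis $z_0/k=t/w^2$, $z_1/k=k'/w^3$, both of degree $-1$. The coefficients of the initial form of $\Phi$ are polynomials in $w,k$ of degree $\lambda(1+m)$. A non-zero one vanishes at $p$ to order at most $\lambda$, which contradicts Theorem~\ref{local}(c).

\emph{(4) On $Z_2$ in family 7.2, the curves over the special points and the base curve $\gamma=u^2$.} Choose linear forms with $g=wy_2+y_1^2$ such that $C$ is $t=y_1=y_2=\tilde\gamma=0$, where $\tilde\gamma-\gamma\in\mathbb Cw^2$. Then $C=\PP(1,2)$, with coordinates $w,\eta$. In the conormal bundle, the two equations express $\eta t$ and $\eta y_2$ linearly in $w\tilde\gamma$, $w^2y_1$, $w^2y_2$ and $w^2t$. The coefficients of $w\tilde\gamma$ and $w^2y_1$ form an invertible matrix. Over a special point this holds because the root of $\Lambda$ is simple. On the base curve it holds because $q$ is a local parameter of $\Sigma$ at $P_u$. Taking linear combinations, we obtain
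\[
\eta z_1=w^2z_0,\qquad\eta z_2=w\gamma_0.
\]
Here $z_1,z_2$ is a basis of $\langle t,y_2\rangle$, while $z_0\equiv y_1$ and $\gamma_0\equiv\tilde\gamma$ modulo $(t,y_2)$. Put $\mu=m\lambda$. The initial form of $\Phi$ is
\[
\sum_l F_l\,(z_0/\eta)^l(\gamma_0/\eta)^{\mu-l},\qquad F_l\in\mathbb C[w^{\pm1},\eta],\quad\deg F_l=\lambda+l.
\]

We bound the pole at $w=0$. By \eqref{germs}, the graded ring of $\ord_{E_C}$ on the index one cover at $P_\eta$ is
\[
\mathbb C\{w\}[z_0,\gamma_0,y']/(wy'+Q_0).
\]
Here $y'$ has weight $2$, and $Q_0$ is a quadratic form in $z_0,\gamma_0$ congruent to $z_0^2+\gamma_0^2$ modulo $w$. In this ring $z_0$ is prime and does not divide $w$, and the quotient by $z_0$ is $\mathbb C\{w\}[\gamma_0,\gamma_0^2/w]$. So for the least $l$ with $F_l\ne0$, the pole of $F_l$ has order at most $(\mu-l)/2$. Clearing it gives a polynomial of degree at most $\lambda+\mu\le2\lambda$. This again contradicts Theorem~\ref{local}(c).

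\emph{(5) The other curves in $\Bs M$.} A general $T\in M$ is a K3 surface with Du Val singularities, by Lemma~\ref{crepant}. The equations show that $T$ and $C$ are smooth at $p$, and that the base scheme of $M$ is generically reduced. Let $L$ be the mobile part of $D|_T$. By Theorem~\ref{local}(b), it suffices to prove that $L\cdot C\le1$.

In families 6 and 7.1, $C$ has degree at most $\frac12$ and contains three singular points. So $C^2\ge-\frac12$, and $L\cdot C\le\frac12+\frac m2\le1$.

On $Z_1$ in family 7.2, $\deg C=\frac13$. A general fibre of $\pi$ has class $A-C$ on $T$. Its end $S_0$ is the point $P_\xi\notin C$, and at its end $S_1$ it meets $C$ transversally at a smooth point. So $L\cdot C=\frac13(1-m)+m\le1$.

On $Z_2$ in family 7.2, $C$ is $\gamma=0$. Let $C'$ be the other base curve, and put $m'=\mult_{C'}D$. The surface $T$ has an $A_2$ point at $P_u$ and an $A_3$ point at $P_\eta$. So $C^2\ge-\frac7{12}$ and $C'^2\ge-\frac54$. On the $A_1$ cover at $P_\eta$ the two curves are simply tangent, so $C\cdot C'=\frac34$. Since $L$ is nef,
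\[
L\cdot C\le L\cdot\left(C+\tfrac35C'\right)\le\tfrac45+\tfrac2{15}m<1.\qedhere
\]
\end{proof}

\subsection{Singular points}

\begin{proposition}\label{singular}
The exceptional divisor $E$ of a divisorial contraction to a singular point of $Z$ is not maximal.
\end{proposition}

\begin{proof}
Suppose that it is. By Proposition~\ref{first}(a), $E\notin\cD(M)$ and $a(E)>1$. Theorem~\ref{contr} and Table~\ref{tab:sing} leave two points. In both cases $j\ge2$, so $E$ is not special, by Proposition~\ref{first}(b).

\emph{The point $P_\zeta$ on the double quadric.} Here $a(E)=2$. Compare Theorem~\ref{contr}(b) with \eqref{germs}. Up to scaling and swapping $\gamma,\gamma'$, the linear parts of $x_1,x_2,x_3$ are $\gamma$, $\gamma'$ and $r+c_1\gamma+c_2\gamma'$, for some constants $c_1,c_2$. The linear part of $q$ is $-\gamma-\gamma'$, and $t=g$ has no linear part.

For the weights $(3,3,2,1)$, it follows that $E\in\cD(M)$, a contradiction. For the weights $(1,5,2,1)$, the form $l=r-c_1q$ has weight $2$, and its leading part involves $x_3$. Since $l$ does not divide $g$, the function $t$ also has weight $2$, and its leading part involves only $x_1$ and $x_4$. So $t/l$ is non-constant on $E$. This contradicts Lemma~\ref{vertical}(a).

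\emph{The point $P_\eta$ on the quartic.} By Theorem~\ref{contr}(d), the hyperplanes of order at least $2$ along $E$ form a net. By \eqref{germs}, this net is $N_O$ for some $O\in\Sigma$, where $N_{P_u}=M$. If $a(E)=2$, then $E\in\cD(N_O)$, which contradicts Lemma~\ref{vertical}(b). The nodal cubic $g$ is semistable, so the only other case is $a(E)=3$ and $E^3=\frac14$, with $O$ a flex. By Lemma~\ref{general}(b), $O$ is not special. So $P_\eta$ is the only base point of $N_O$ on $Z$, and $A-2E$ is nef on the blowup. With $m=\ord_ED>3$, we obtain the contradiction
\[
0\le(A-mE)^2(A-2E)=4-\tfrac12m^2<0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem A}

(a) Let $Y\to S$ be a Mori fibre space birational to $X$, and fix a linear system on $Y$ as in Theorem~\ref{NF}. Among all $j$ and all birational maps $Z_j\dashrightarrow Y$, choose one for which the transform $\cH$ has the least degree. Then $\cH$ is minimal. By Propositions~\ref{curves}, \ref{smooth} and~\ref{singular} and Theorem~\ref{NF}, the chosen map is an isomorphism. In particular, $S$ is a point.

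Conversely, each $Z_j$ is a Mori fibre space, by Proposition~\ref{models}. Within a family their degrees are distinct, except for $X$ and $X'$ in family 5. For these we argue as in \cite[Section~5.3]{Pae24}. An isomorphism would make the binary sextics $\Lambda=d$ and $\Lambda'=ac+d$ equivalent under $\operatorname{GL}(2,\mathbb C)$. For fixed $a$ and $d$, the second moves in a 5-dimensional space, so this fails for general $c$.

(b) In family 7.3, Paemurru's link ends in a del Pezzo fibration \cite[Section~5.7]{Pae24}. In family 8 it ends in $Z_{3,3}\subset\PP(1^5,2)$ \cite[Section~5.8]{Pae24}. The equations given there have the shape $\gamma l_1=f_1$, $\gamma l_2=f_2$, where $l_1,l_2$ are independent linear forms and $f_1,f_2$ are cubics in the five variables of weight one. A general fibre of $l_1/l_2$ is birational to a cubic surface, so it is uniruled. The minimal model program over $\PP^1$ then ends in a Mori fibre space with a base of positive dimension.\qed

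\end{document}
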